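\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ki}{\mathcal{K}_\infty}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\hg}{\hat{\gamma}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ds}{\,\mathrm{d}s}

\begin{document}

\title{Characterisation and structure of $\infty$-elastica\\ on a Riemannian manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the $L^\infty$ norm of the curvature of curves with prescribed length, end-points and end tangents in a complete Riemannian manifold. Gallagher and Moser showed that its pseudo-minimisers, the $\infty$-elastica, solve a second order ODE system, and left the converse open. We prove that the converse holds for all curves without self-tangencies, that it fails in general, even in the plane, and we identify the exact obstruction. For a local version of their definition it always holds. We also show that every solution consists of finitely many smooth arcs. For minimisers of length $L$ in a given compact set there are at most $C(1+L)$ arcs, and linear growth does occur.
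\end{abstract}

{\small\noindent\textbf{\textit{Keywords---}} elastica, $L^\infty$ variational problem, Markov--Dubins problem, sufficient conditions

\noindent\textbf{\textit{MSC---}} 49K15, 49Q20, 53A04, 58E10}

\section{Introduction}\label{sec:intro}

Variational problems in $L^\infty$ go back to Aronsson \cite{Ar}. Their functionals are not differentiable, so one needs substitutes both for the Euler--Lagrange equation and for the notion of a critical point, and one would like the two substitutes to agree. For second order problems, such an agreement has been proved by Moser \cite{Mo} for the curvature of curves in $\R^n$, and by Katzourakis and Moser \cite{KM} for a class of semilinear elliptic operators. In both cases the role of critical points is played by minimisers up to a quadratic error, which is measured in a norm involving first derivatives.

This paper concerns curves in a smooth complete Riemannian manifold $(M,g)$ of dimension $n\ge2$, with distance function $d$. Fix $L>0$, points $x_1,x_2\in M$ and unit vectors $v_i\in T_{x_i}M$. Let $\G$ be the set of unit speed curves $\gamma\in W^{2,\infty}((0,L);M)$ with
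\[
\gamma(0)=x_1,\quad\gamma(L)=x_2,\quad\gamma'(0)=v_1,\quad\gamma'(L)=v_2 .
\]
We write $T=\gamma'$ and $\kappa=|\nabla_TT|$, and consider
\[
\Ki[\gamma]=\esssup_{[0,L]}\kappa .
\]
If $\G$ is not empty, then $\Ki$ has a minimiser in $\G$ by the Arzel\`a--Ascoli theorem. Gallagher and Moser \cite{GM} introduced the following larger class of curves.

\begin{defn}\label{def}
We call $\gamma\in\G$ an $\infty$-elastica if there is $m\ge0$ such that
\begin{equation}\label{eq:def}
\Ki[\gamma]\le\Ki[\tg]+m\int_0^Ld\bigl(\tg(s),\gamma([0,L])\bigr)^2\ds
\end{equation}
for every $\tg\in\G$.
\end{defn}

Their main result \cite[Theorem 2]{GM} says that along an $\infty$-elastica with $K=\Ki[\gamma]>0$ there are a vector field $\varphi\in W^{2,\infty}_{\mathrm{loc}}(0,L)\setminus\{0\}$ and a number $\lambda\in\R$ with
\begin{align}
\nabla_T^2\varphi+R(\varphi,T)T&=\lambda\nabla_TT-2\nabla_T\bigl(\ip{\varphi}{\nabla_TT}T\bigr),\label{eq:EL1}\\
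|\varphi|\nabla_TT&=K\varphi\label{eq:EL2}
\end{align}
a.e., and that $\kappa\in\{0,K\}$ a.e. (Our $\lambda$ is their $L\lambda$.) We call $\gamma\in\G$ an \emph{extremal} if it is not a geodesic and such a pair $(\varphi,\lambda)$ exists, and we call the pair a \emph{multiplier}. Whether every extremal is an $\infty$-elastica is left open in \cite{GM}. The difficulty is that the error term in \eqref{eq:def} contains no derivatives and sees only the image of $\gamma$.

Our first theorem settles the question. A \emph{self-tangency} of $\gamma$ is a pair $s\ne t$ in $[0,L]$ with $\gamma(s)=\gamma(t)$ and $\gamma'(s)=\pm\gamma'(t)$.

\begin{thm}\label{thm:main}
Suppose that $\gamma\in\G$ is not a geodesic.
\begin{enumerate}
\item[1)] The curve $\gamma$ is an $\infty$-elastica if and only if every curve in $\G$ whose image lies in $\gamma([0,L])$ is an extremal.
\item[2)] If $\gamma$ has no self-tangency, then it is an $\infty$-elastica if and only if it is an extremal.
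\item[3)] In the Euclidean plane there is an extremal which is not an $\infty$-elastica.
\end{enumerate}
\end{thm}

Thus the only obstruction is that the image of $\gamma$ can be traversed in another way. It disappears if the definition is localised, and then the precise form of the error term hardly matters. To state this, we embed $M$ isometrically in some $\R^D$, which is possible by Nash's theorem \cite{Na}.

\begin{thm}\label{thm:equiv}
Let $\gamma\in\G$ with $K=\Ki[\gamma]>0$. The following are equivalent.
\begin{enumerate}
\item[(a)] The curve $\gamma$ is an extremal.
\item[(b)] There are $m,\varepsilon>0$ such that \eqref{eq:def} holds for all $\tg\in\G$ with $\max_sd(\tg(s),\gamma(s))\le\varepsilon$.
\item[(c)] There is $m>0$ such that $K\le\Ki[\tg]+m\int_0^Ld(\tg(s),\gamma(s))^2\ds$ for all $\tg\in\G$.
\item[(d)] There are $m>0$ and finitely many $t_i\in[0,L]$ such that $K\le\Ki[\tg]+m\sum_id(\tg(t_i),\gamma(t_i))^2$ for all $\tg\in\G$.
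\item[(e)] We have $K\le\Ki[\tg]+o(\|\tg-\gamma\|_{W^{2,\infty}})$ as $\tg\in\G$ tends to $\gamma$ in $W^{2,\infty}$.
\end{enumerate}
\end{thm}

Moser's definition in $\R^n$ uses the error term $m\int|\tg'-\gamma'|^2\ds$, so it lies between (c) and (e). Even in $\R^n$, the implications from (a) to (b), (c) and (d) therefore strengthen the sufficiency part of \cite[Theorem 2]{Mo} in the unweighted case. Statement 3) above shows that the definitions in \cite{Mo} and \cite{GM} are not equivalent.

Next we replace the almost everywhere information on $\kappa$ by a finite decomposition.

\begin{thm}\label{thm:structure}
Let $\gamma$ be an extremal with multiplier $(\varphi,\lambda)$. Then $\varphi\in W^{2,\infty}(0,L)$, and the boundary of the set $\{\varphi=0\}$ is finite. It divides $[0,L]$ into closed intervals, called \emph{arcs}, on each of which $\gamma$ and $\varphi$ are $C^\infty$ up to the end-points. In the interior of an arc, either $\varphi\equiv0$ and $\kappa\equiv0$, or $\varphi$ has no zero and $\kappa\equiv K$. Moreover:
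\begin{enumerate}
\item[1)] If $\lambda\le0$, there are no geodesic arcs, and $\nabla_TT$ changes sign wherever two arcs meet.
\item[2)] If $\lambda\ge0$ and the sectional curvatures along $\gamma$ are at most $\kappa_0$, then the length $h$ of a non-geodesic arc between two zeros of $\varphi$ satisfies $(K^2+\kappa_0)h^2\ge\pi^2$.
\end{enumerate}
\end{thm}

This leads to a classification of the extremals in spheres and hyperbolic spaces (Corollary \ref{cor:space}), a problem also raised in \cite{GM}. Already in the plane, an $\infty$-elastica with $K=L=1$ can have any number of arcs. Minimisers cannot.

\begin{thm}\label{thm:count}
For every compact set $U\subset M$ there is a constant $C$ such that, for any boundary data and any $L$, a non-geodesic minimiser of $\Ki$ with image in $U$ has at most $C(1+L)$ arcs. On the unit sphere $\mathbb S^2$ there are problems with arbitrarily large $L$ for which every minimiser has more than $L/\pi$ arcs.
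\end{thm}

The constant does not depend on $K$. In $\R^n$, scaling gives a bound that depends on $n$ alone. We do not determine its best value.

The closest earlier results on structure concern constant curvature or dimension two. Moser \cite[Theorem 4]{Mo} classified the extremals in $\R^n$. Kaya, Noakes and Schrader \cite{KNS} treated the planar problem with the maximum principle and showed that minimisers have at most three pieces. Closely related is the Markov--Dubins problem of minimising length under a curvature bound. It was solved in $\R^2$ by Dubins \cite{Du} and in $\R^3$ by Sussmann \cite{Su}; see \cite{Bae} for reachable sets in $\R^3$, \cite{Mi,MP} for non-Euclidean space forms, and \cite{CS} for surfaces. To our knowledge, Theorems \ref{thm:structure} and \ref{thm:count} are the first results of their kind for general Riemannian manifolds.

Section \ref{sec:nec} derives the equations from condition (e), so that our proofs do not depend on \cite{GM}. Section \ref{sec:props} proves Theorem \ref{thm:structure}. Section \ref{sec:suff} contains the main estimate and the proof of Theorem \ref{thm:equiv}, from which Theorem \ref{thm:main} is deduced in Section \ref{sec:char}. Theorem \ref{thm:count} is proved in Section \ref{sec:count}.

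\section{Derivation of the Equations}\label{sec:nec}

In this section we show that (e) implies (a). In place of the $L^p$ approximation of \cite{Mo,GM}, we use the separation argument behind Pontryagin's maximum principle \cite{Po}.

From now on we write $\nabla=\nabla_T$ and $u=\nabla T$. The sign of $R$ is such that $\ip{R(X,T)T}{X}$ is the sectional curvature for a unit normal $X$. We often use that the derivative of a Lipschitz function vanishes a.e.\ on any subset of its zero set. For instance, \eqref{eq:EL2} implies that a.e.
\begin{equation}\label{eq:basic}
\ip{\varphi}{T}=0,\qquad\ip{\varphi}{u}=K|\varphi|,\qquad\ip{\nabla\varphi}{u}=K|\varphi|'.
\end{equation}
Given \eqref{eq:EL2}, equation \eqref{eq:EL1} therefore reads
\begin{equation}\label{eq:P}
\nabla P=R(\varphi,T)T,\qquad\text{where } P=(\lambda-2K|\varphi|)T-\nabla\varphi .
\end{equation}

\begin{prop}\label{prop:nec}
If $\gamma\in\G$ is not a geodesic and satisfies (e), then it is an extremal.
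\end{prop}

\begin{proof}
For a unit vector $v\in T_xM$, let $\Pi_{x,v}$ be the orthogonal projection of $\R^D$ onto $T_xM\cap v^\perp$. For $w\in L^\infty((0,L);\R^D)$, let $\gamma_w$ be the solution of
\[
\nabla_{\gamma_w'}\gamma_w'=\Pi_{\gamma_w,\gamma_w'}w,\qquad\gamma_w(0)=x_1,\quad\gamma_w'(0)=v_1 .
\]
This is a smooth control system on the unit tangent bundle, affine in $w$. Its solutions exist on $[0,L]$ by completeness, and $w\mapsto\gamma_w$ is a smooth map from $L^\infty$ to $W^{2,\infty}$. We have $\gamma_u=\gamma$ and $\Ki[\gamma_w]\le\|w\|_\infty$. Let $\mathcal E(w)=(\gamma_w(L),\gamma_w'(L))$.

The field $W=\partial_t|_{t=0}\gamma_{u+tf}$ satisfies $W(0)=\nabla W(0)=0$ and $\ip{\nabla W}{T}=0$. Write $\Pi=\Pi_{\gamma,T}$. Any derivative $\dot\Pi$ of a family of projections satisfies $\Pi\dot\Pi\Pi=0$, and $u=\Pi u$. So differentiating the equation and applying $\Pi$ gives
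\[
\Pi\bigl(\nabla^2W+R(W,T)T\bigr)=\Pi f .
\]
The differential of $\mathcal E$ at $u$ is $d\mathcal E(f)=(W(L),\nabla W(L))\in T_{x_2}M\times v_2^\perp$.

Let $\mathcal C=\{w-u:\|w\|_\infty<K\}$, and suppose that $0$ is an interior point of the convex set $d\mathcal E(\mathcal C)$. Then $d\mathcal E$ is onto and $d\mathcal E(f)=0$ for some $f\in\mathcal C$. The implicit function theorem gives $w_t=u+tf+o(t)$ with $\mathcal E(w_t)=\mathcal E(u)$. Thus $\gamma_{w_t}\in\G$ and $\|\gamma_{w_t}-\gamma\|_{W^{2,\infty}}=O(t)$, while for small $t>0$
\[
\Ki[\gamma_{w_t}]\le K-t\bigl(K-\|u+f\|_\infty\bigr)+o(t).
\]
This contradicts (e).

Hence some non-zero $(P_L,\varphi_L)\in T_{x_2}M\times v_2^\perp$ has non-positive inner product with every element of $d\mathcal E(\mathcal C)$. Solve the linear system
\[
\nabla P=R(\varphi,T)T,\qquad\nabla\varphi=-\Pi P-\ip{\varphi}{u}T
\]
with these values at $s=L$. The solution is Lipschitz and $\ip{\varphi}{T}\equiv0$. As $P+\nabla\varphi$ is parallel to $T$,
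\[
\bigl(\ip{P}{W}+\ip{\varphi}{\nabla W}\bigr)'=\ip{\varphi}{\nabla^2W+R(W,T)T}=\ip{\varphi}{f}.
\]
So $\int\ip{\varphi}{w-u}\ds\le0$ whenever $\|w\|_\infty<K$, which gives $K\int|\varphi|\ds\le\int\ip{\varphi}{u}\ds$. Since $|u|\le K$, equation \eqref{eq:EL2} follows.

Now $\ip{P}{T}'=\ip{P}{u}=-\ip{\nabla\varphi}{u}=-K|\varphi|'$, so $\lambda=\ip{P}{T}+K|\varphi|$ is constant. With this $\lambda$ the system becomes \eqref{eq:P}, and $\nabla\varphi$ is Lipschitz. Finally, if $\varphi\equiv0$, then $P=\lambda T$ and $\lambda u=0$. This forces $\lambda=0$ and $P_L=0$, a contradiction.
\end{proof}

\section{Properties of Extremals}\label{sec:props}

In this section we rewrite the system as a perturbed central force problem, prove Theorem \ref{thm:structure}, and solve the system in space forms.

Choose orthonormal normal fields $N_1,\dots,N_{n-1}$ along $\gamma$ with $\nabla N_i=-\ip{u}{N_i}T$, that is, a Bishop frame \cite{Bi}. Write $u=\sum k^iN_i$ and $\varphi=\sum y^iN_i$. Equation \eqref{eq:EL2} gives
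\begin{equation}\label{eq:dphi}
\nabla\varphi=\sum(y^i)'N_i-K|y|T .
\end{equation}
The tangential components of both sides of \eqref{eq:EL1} then equal $-2K|y|'$, by \eqref{eq:basic}. The normal components are $y''-K^2y+(\ip{R(\varphi,T)T}{N_i})_i$ and $\lambda k-2K^2y$. Hence \eqref{eq:EL1}--\eqref{eq:EL2} is equivalent to
\begin{equation}\label{eq:y}
y''+By=\lambda k,\qquad|y|k=Ky,\qquad\text{where }B_{ij}=K^2\delta_{ij}+\ip{R(N_j,T)T}{N_i}.
\end{equation}
The matrix $B$ is symmetric and bounded.

Where $y\ne0$ we put $r=|y|$ and $e=y/r$, so that $k=Ke$. The matrix $J=y'y^{\mathsf T}-yy'^{\mathsf T}$ satisfies
\begin{equation}\label{eq:J}
J'=yy^{\mathsf T}B-Byy^{\mathsf T},\qquad e'=r^{-2}Je,
\end{equation}
and we also have
\begin{equation}\label{eq:r}
r''=\lambda K-\ip{Be}{e}r+r|e'|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The first equation in \eqref{eq:y} is linear in $y$, with bounded coefficients and bounded right-hand side. So $y\in W^{2,\infty}(0,L)$, and then $\varphi\in W^{2,\infty}(0,L)$ by \eqref{eq:dphi}.

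\emph{Finiteness.} If $\lambda\le0$, let $E=|y'|^2+|y|^2+2K|\lambda||y|$. Since $K|y|'=\ip{k}{y'}$ a.e., we have $E'=2\ip{y-By}{y'}$, and thus $|E'|\le CE$. As $y\not\equiv0$, Gr\"onwall's inequality shows that $E>0$ on $[0,L]$. Hence
\begin{equation}\label{eq:simple}
|y|+|y'|^2\ge c>0\quad\text{on }[0,L]\quad\text{if }\lambda\le0 .
\end{equation}
The zeros are therefore simple and finite in number, and $e$ has the one-sided limits $\pm y'/|y'|$ at each of them. This proves 1).

If $\lambda\ge0$, then \eqref{eq:r} gives $r''+(K^2+\kappa_0)r\ge0$ where $r>0$. Suppose that $r$ is positive on $(s_0,s_0+h)$ and vanishes at both ends. Multiply by $\sin(\pi(s-s_0)/h)$ and integrate by parts twice. The boundary terms vanish because $r'$ is bounded, and we obtain $K^2+\kappa_0\ge\pi^2/h^2$. This proves 2), and shows that $\{y\ne0\}$ has finitely many components. If $y$ vanishes on an interval, then $\lambda>0$ by \eqref{eq:simple}, and $k=0$ there by \eqref{eq:y}.

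\emph{Smoothness.} Where $y\neq0$, the tuple $(\gamma,T,N_i,y,y')$ solves a smooth ODE system. It remains to consider an end-point of an arc, which we take to be $s=0$, with $y(0)=0$ and $y\ne0$ on $(0,\delta]$. If $e\in C^j([0,\delta])$, then the frame and $B$ are $C^{j+1}$ and $y$ is $C^{j+2}$. So it suffices to show that $e\in C^\infty([0,\delta])$.

If $y'(0)\ne0$, then $e=z/|z|$ with $z(s)=y(s)/s=\int_0^1y'(ts)\,\mathrm dt$, and $z$ has no zero. Thus $e$ is continuous, and $e\in C^j$ implies $e\in C^{j+1}$.

If $y'(0)=0$, then $\lambda>0$, and \eqref{eq:r} gives $r\ge\lambda Ks^2/4$ near $0$. So
\[
z(s)=\frac{y(s)}{s^2}=\int_0^1(1-t)y''(ts)\,\mathrm dt
\]
is bounded and bounded away from $0$. Since $J(0)=0$, \eqref{eq:J} yields
\[
e'(s)=\frac{s}{|z(s)|^2}\left(\int_0^1t^4\,(zz^{\mathsf T}B-Bzz^{\mathsf T})(ts)\,\mathrm dt\right)e(s).
\]
Hence $e'$ is bounded and $e$ is continuous up to $0$. If $e\in C^j$, then $z,B\in C^j$, and the formula gives $e\in C^{j+1}$.
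\end{proof}

In the next statement, a \emph{circular arc} is an arc of constant curvature $K$ in a totally geodesic surface. In constant curvature $\kappa_0$ it closes up to a full circle precisely when $\omega=K^2+\kappa_0>0$, and does so after length $2\pi/\sqrt\omega$. The Euclidean case is due to Moser \cite{Mo}. The torsion equation in (i) is Sussmann's \cite{Su} when $\omega=1$, and the reduction to three dimensions parallels Mittenhuber's theorem \cite{Mi}.

\begin{cor}\label{cor:space}
Let $M$ be simply connected with constant curvature $\kappa_0$. A curve $\gamma\in\G$ with $K=\Ki[\gamma]>0$ is an extremal if and only if one of the following holds, where $\omega=K^2+\kappa_0$.
\begin{enumerate}
\item[(i)] It is smooth, lies in a totally geodesic $3$-space, has curvature $K$ and nowhere vanishing torsion $\tau$, and $r''+\omega r-r^{-3}$ is constant for $r=|\tau|^{-1/2}$.
\item[(ii)] It lies in a totally geodesic surface and consists of circular arcs of alternating orientation. For some $h>0$ with $\omega h^2<4\pi^2$, the first and last arcs have length at most $h$ and all others have length $h$.
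\item[(iii)] It consists of a circular arc, a geodesic segment into which finitely many tangent full circles are inserted, and another circular arc. Any of these parts may be absent.
\end{enumerate}
\end{cor}

\begin{proof}
Here $B=\omega I$, so $J$ is constant. If $k$ takes values in the span of $j$ of the basis vectors, then $\gamma$ lies in a totally geodesic $(j+1)$-space, because the remaining $N_i$ are constant vectors in the standard linear model of $M$.

If $J\ne0$, then $y$ never vanishes and stays in the range of $J$, which is a plane. Scale the multiplier so that $r^2|e'|=1$. As $|\tau|=|e'|$, equation \eqref{eq:r} gives (i).

If $J=0$, then $e$ is constant on each non-geodesic arc, so this arc is circular and $r''+\omega r=\lambda K$ on it. If $y$ has no zero, we are in case (iii). Otherwise $|y'|$ has the same value $a$ at all zeros, because $|y'|^2+\omega|y|^2-2\lambda K|y|$ is constant. On every non-geodesic arc, $r$ is then the same function of the distance from an end-point at which it vanishes.

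If $a>0$, let $h$ be the first positive zero of this function, or $h=L$ if there is none. When $\omega>0$, periodicity gives $h<2\pi/\sqrt\omega$. As $e$ changes sign at each zero, we obtain (ii). If $a=0$, then $\lambda>0$, and $r$ returns to $0$ after exactly one full circle if $\omega>0$, and never if $\omega\le0$. This is (iii).

Conversely, $y=rk/K$ solves \eqref{eq:y} in each case. In (i) take the given $r$. In (ii) take $r(s)=\int_{|s-h/2|}^{h/2}f(t)\,\mathrm dt$ on $[0,h]$, where $f''+\omega f=0$, $f(0)=0$ and $f'(0)=1$, and extend it periodically. In (iii) take the solution of $r''+\omega r=1$ with double zeros where the circular arcs meet the geodesic.
\end{proof}

\section{Sufficiency of the Equations}\label{sec:suff}

In this section we prove Theorem \ref{thm:equiv}. As in \cite{Mo,KM}, the starting point is to pair the multiplier with the difference of two curvatures. The new point is that all resulting first order error terms can be absorbed, although the weight $|\varphi|$ degenerates.

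Throughout the section, $\gamma$ is an extremal with multiplier $(\varphi,\lambda)$. For $\tg\in\G$ we write $\tilde T$, $\tilde u$ and $\tilde K=\Ki[\tg]$ for the corresponding quantities, and $\xi=\tg-\gamma\colon[0,L]\to\R^D$. Both $\xi$ and $\xi'$ vanish at $0$ and $L$. All curves in $\G$ lie in a fixed compact subset of $M$, and the constants below do not depend on $\tg$.

\begin{lem}\label{lem:identity}
For every $\tg\in\G$,
\[
\left|\int_0^L\Bigl(2\ip{\varphi}{\tilde u-u}-(\lambda-2K|\varphi|)|\xi'|^2\Bigr)\ds\right|\le C\int_0^L|\xi|\bigl(|\xi|+|\xi'|\bigr)\ds .
\]
\end{lem}

\begin{proof}
Let $A$ be the second fundamental form of $M$, so that $X'=\nabla X+A(T,X)$ for vector fields along $\gamma$. Let $W$ be the projection of $\xi$ onto $T_\gamma M$. Then $\xi=W+O(|\xi|^2)$, and the projection of $\varphi$ onto $T_{\tg}M$ is $\varphi+A(W,\varphi)+O(|\xi|^2)$. This projection is orthogonal to $A(\tilde T,\tilde T)$, which equals $A(T,T)+O(|\xi|+|\xi'|)$. Since $\tilde u=\tg''-A(\tilde T,\tilde T)$ and $\ip{\varphi}{u}=\ip{\varphi}{\gamma''}$, it follows that
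\begin{equation}\label{eq:first}
\ip{\varphi}{\tilde u-u}=\ip{\varphi}{\xi''}+\ip{A(W,\varphi)}{A(T,T)}+O\bigl(|\xi|(|\xi|+|\xi'|)\bigr).
\end{equation}
By \eqref{eq:P}, we have $\varphi'=(\lambda-2K|\varphi|)T-S$, where $S=P-A(T,\varphi)$ is Lipschitz. Both curves have unit speed, so $\ip{T}{\xi'}=-\frac12|\xi'|^2$. Two integrations by parts give
\[
\int_0^L\ip{\varphi}{\xi''}\ds=\int_0^L\Bigl(\tfrac12(\lambda-2K|\varphi|)|\xi'|^2-\ip{S'}{\xi}\Bigr)\ds .
\]
By \eqref{eq:P} and the equations of Weingarten and Gauss,
\[
\ip{S'}{W}=\ip{R(\varphi,T)T}{W}+\ip{A(T,\varphi)}{A(T,W)}=\ip{A(W,\varphi)}{A(T,T)} .
\]
This cancels the middle term of \eqref{eq:first}, and $\ip{S'}{\xi-W}=O(|\xi|^2)$.
\end{proof}

\begin{prop}\label{prop:key}
There is $C_0$ such that every $\tg\in\G$ with $\tilde K\le K$ satisfies
\begin{equation}\label{eq:key}
K-\tilde K+\int_0^L|\xi'|^2\ds\le C_0\int_0^L|\xi|^2\ds .
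\end{equation}
\end{prop}

\begin{proof}
Put
\[
Q_0=\int_0^L|\xi|^2\ds,\quad Q_1=\int_0^L|\xi'|^2\ds,\quad Q_\varphi=\int_0^L|\varphi||\xi'|^2\ds,\quad Q_2=\int_0^L|\varphi||\xi''|^2\ds .
\]
Poincar\'e's inequality gives $Q_0\le C\sqrt{Q_0Q_1}$. By \eqref{eq:EL2},
\[
2\ip{\varphi}{\tilde u-u}=\frac{|\varphi|}{K}\bigl(|\tilde u|^2-K^2-|\tilde u-u|^2\bigr)\le-|\varphi|(K-\tilde K)-\frac{|\varphi|}{K}|\tilde u-u|^2 .
\]
Moreover, $|\tilde u-u|^2\ge\frac12|\xi''|^2-C(|\xi|^2+|\xi'|^2)$. Lemma \ref{lem:identity} therefore implies
\begin{equation}\label{eq:garding}
(K-\tilde K)\|\varphi\|_{L^1}+\frac{Q_2}{2K}+\lambda Q_1\le CQ_\varphi+C\sqrt{Q_0Q_1}.
\end{equation}
As $|\varphi|$ is Lipschitz, an integration by parts shows that
\begin{equation}\label{eq:interp}
Q_\varphi=-\int_0^L\ip{\xi}{|\varphi|'\xi'+|\varphi|\xi''}\ds\le C\sqrt{Q_0(Q_1+Q_2)} .
\end{equation}
If $\lambda>0$, these two inequalities give
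\begin{equation}\label{eq:almost}
K-\tilde K+Q_1+Q_2\le C\sqrt{Q_0(Q_1+Q_2)} .
\end{equation}

If $\lambda\le0$, we use \eqref{eq:simple} instead of the sign of $\lambda$. Since $y''$ is bounded and $|y|=|\varphi|$,
\[
\int_0^L|y'|^2|\xi'|^2\ds=-\int_0^L\Bigl(\ip{y}{y''}|\xi'|^2+2\ip{y}{y'}\ip{\xi'}{\xi''}\Bigr)\ds\le CQ_\varphi+C\sqrt{Q_\varphi Q_2}.
\]
Together with \eqref{eq:simple} and Young's inequality, this yields
\[
(1+|\lambda|)Q_1\le\frac{Q_2}{4K}+CQ_\varphi .
\]
Adding this to \eqref{eq:garding} and using \eqref{eq:interp}, we obtain \eqref{eq:almost} again. In both cases, Young's inequality turns \eqref{eq:almost} into \eqref{eq:key}.
\end{proof}

We now pass from $\xi$ to the distance from a set. For later use, we allow the set to be larger than the image of $\gamma$. Other branches may touch $\gamma$ in a complicated way, but \eqref{eq:key} is strong enough that we can ignore the places where they do.

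\begin{prop}\label{prop:image}
Let $\Gamma$ be the image of a curve in $\G$, and suppose that $\gamma([0,L])\subset\Gamma$. Then there are $m,\varepsilon>0$ such that
\[
K\le\tilde K+m\int_0^Ld(\tg(s),\Gamma)^2\ds
\]
for all $\tg\in\G$ with $\|\xi\|_\infty\le\varepsilon$.
\end{prop}

\begin{proof}
Let $\xi^\perp=\xi-\ip{\xi}{T}T$. We claim that every open subinterval of $[0,L]$ contains a compact interval of positive length on which
\begin{equation}\label{eq:perp}
|\xi^\perp(s)|\le d(\tg(s),\Gamma)+C|\xi(s)|^2,
\end{equation}
provided that $\|\xi\|_\infty$ is small enough, depending on that interval.

Fix $\rho>0$ such that $|\gamma(s)-\gamma(t)|\ge\frac12|s-t|$ for $|s-t|\le2\rho$. Write $\Gamma$ as a finite union of compact embedded arcs $\Gamma_j$. The boundaries of the closed sets $\gamma^{-1}(\Gamma_j)$ are nowhere dense, so the given subinterval contains a point $s_*$ outside all of them. For each $j$, either $\gamma(s_*)\notin\Gamma_j$, or $\gamma$ maps a small open interval about $s_*$ injectively into $\Gamma_j$, and hence onto a neighbourhood of $\gamma(s_*)$ in $\Gamma_j$. Therefore all points of $\Gamma$ near $\gamma(s_*)$ have the form $\gamma(t)$ with $|t-s_*|\le\rho$.

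If $s$ is near $s_*$ and $\|\xi\|_\infty$ is small, this applies to a point of $\Gamma$ nearest to $\tg(s)$ in $\R^D$. For this point, $|\gamma(t)-\gamma(s)|\le2|\xi(s)|$, so $|t-s|\le4|\xi(s)|$. Then
\[
\xi(s)=\tg(s)-\gamma(t)+(t-s)T(s)+O(|\xi(s)|^2),
\]
which proves \eqref{eq:perp}.

We may assume that $\tilde K\le K$, so that $\|\xi'\|_2\le C\|\xi\|_2$ by \eqref{eq:key}. Since
\[
\ip{\xi}{T}'=-\tfrac12|\xi'|^2+\ip{\xi^\perp}{\gamma''},
\]
we have $\|\xi\|_2\le C\|\xi^\perp\|_2+C\|\xi'\|_2^2\le C\|\xi^\perp\|_2+C\varepsilon\|\xi\|_2$. We also have $\|(\xi^\perp)'\|_2\le C\|\xi\|_2$.

Divide $[0,L]$ into intervals $I_i$ of length at most $\delta$, and choose $I_i^*\subset I_i$ as in the claim. For $s\in I_i$ and $t\in I_i^*$,
\[
|\xi^\perp(s)|^2\le2|\xi^\perp(t)|^2+2\delta\int_{I_i}|(\xi^\perp)'|^2 .
\]
Average over $t$, integrate over $s$, sum over $i$ and use \eqref{eq:perp}. For small $\varepsilon$ we find that
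\[
\|\xi\|_2^2\le(C\delta^2+C_\delta\varepsilon^2)\|\xi\|_2^2+C_\delta\int_0^Ld(\tg(s),\Gamma)^2\ds ,
\]
where $C$ does not depend on $\delta$. Choose first $\delta$ and then $\varepsilon$ so that the bracket is at most $\frac12$, and apply \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The error terms in (b), (c) and (d) are $O(\|\xi\|_\infty^2)$, so each of these conditions implies (e). By Proposition \ref{prop:nec}, (e) implies (a).

Assume (a). Then (b) follows from Proposition \ref{prop:image}, and (c) from Proposition \ref{prop:key}, since $|\xi|\le d(\tg,\gamma)$. For (d), let the $t_i$ form a partition of $[0,L]$ of mesh at most $\delta$, where $2C_0\delta^2\le1$. Then
\[
\int_0^L|\xi|^2\ds\le2\delta\sum_i|\xi(t_i)|^2+2\delta^2\int_0^L|\xi'|^2\ds ,
\]
and \eqref{eq:key} gives (d) with $m=2C_0\delta$.
\end{proof}

\section{Characterisation of $\infty$-elastica}\label{sec:char}

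In this section we return to Definition \ref{def} and prove Theorem \ref{thm:main}. We need one more observation.

\begin{lem}\label{lem:rearr}
Let $\gamma$ be an extremal. If the image of $\hg\in\G$ lies in $\gamma([0,L])$, then $\Ki[\hg]\in\{0,K\}$.
\end{lem}

\begin{proof}
By Theorem \ref{thm:structure}, $\gamma([0,L])$ is a finite union of compact sets $\Gamma_j$, each lying in a smooth curve $F_j^{-1}(0)$ whose curvature on $\Gamma_j$ is $0$ or $K$. Here $F_j$ is a submersion from an open subset of $M$ to $\R^{n-1}$. The first two derivatives of $F_j\circ\hg$ vanish a.e.\ on $\hg^{-1}(\Gamma_j)$. At such points $\hat T=\hg'$ is tangent to $F_j^{-1}(0)$, and $dF_j(\nabla_{\hat T}\hat T)=-\operatorname{Hess}F_j(\hat T,\hat T)$. This identifies $\nabla_{\hat T}\hat T$ with the curvature vector of $F_j^{-1}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Gamma=\gamma([0,L])$ and $K=\Ki[\gamma]$.

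1) Suppose that $\gamma$ is an $\infty$-elastica. By Theorem \ref{thm:equiv} it is an extremal. If $\hg\in\G$ has its image in $\Gamma$, then \eqref{eq:def} gives $\Ki[\hg]\ge K$, so $\Ki[\hg]=K$ by Lemma \ref{lem:rearr}. The distance to the image of $\hg$ is at least the distance to $\Gamma$. Hence $\hg$ is also an $\infty$-elastica, and therefore an extremal.

Conversely, suppose that all curves of $\G$ in $\Gamma$, including $\gamma$, are extremals. If $\gamma$ is not an $\infty$-elastica, there are $\gamma_j\in\G$ with
\begin{equation}\label{eq:violate}
\Ki[\gamma_j]+j\int_0^Ld(\gamma_j(s),\Gamma)^2\ds<K .
\end{equation}
A subsequence converges in $C^1$ to some $\hg\in\G$ with image in $\Gamma$. This curve is an extremal, so it is not a geodesic, and $\Ki[\hg]=K$ by Lemma \ref{lem:rearr}. Proposition \ref{prop:image}, applied to $\hg$ and $\Gamma$, contradicts \eqref{eq:violate} for large $j$.

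2) It suffices to show that $\gamma$ is the only curve of $\G$ in $\Gamma$. Let $\hg$ be such a curve, let $s_0$ be maximal with $\hg=\gamma$ on $[0,s_0]$, and suppose that $s_0<L$. Then $\hg'(s_0)=\gamma'(s_0)$. Write $\hg(s)=\gamma(\theta(s))$. If $t$ is a limit point of $\theta(s)$ as $s\downarrow s_0$, then $\gamma(t)=\gamma(s_0)$. The directions of the chords from this point to $\hg(s)$ show that $\gamma'(t)=\pm\gamma'(s_0)$. Hence $t=s_0$. So for a short time after $s_0$, the curve $\hg$ stays in a short embedded piece of $\gamma$ about $s_0$. Both curves have unit speed and the same tangent at $s_0$, so they coincide there, a contradiction.

3) Let $S_1$ and $S_2$ be the unit circles centred at $(0,1)$ and $(2,1)$, which touch at $(1,1)$. Let $\gamma$ start at the origin, run once anticlockwise round $S_1$, follow the $x$-axis to $(2,0)$, and run once anticlockwise round $S_2$. Here $L=4\pi+2$, $K=1$ and $B=1$. The height of $\gamma$ above the $x$-axis solves \eqref{eq:y} with $\lambda=1$, so $\gamma$ is an extremal.

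Let $\hg$ instead follow $S_1$ from the origin to $(1,1)$, run once clockwise round $S_2$, complete $S_1$, and then follow the $x$-axis to $(2,0)$. It belongs to $\G$ and has the same image as $\gamma$. Its signed curvature takes the values $1,-1,1,0$ on the intervals between $0,\pi/2,5\pi/2,4\pi,4\pi+2$.

Suppose that $(y,\lambda)$ solves \eqref{eq:y} for $\hg$. Then $y=0$ on $[4\pi,L]$, so $y(s)=\lambda(1-\cos s)$ on $[5\pi/2,4\pi]$. The curvature jumps at $5\pi/2$, so $0=y(5\pi/2)=\lambda$, and hence $y\equiv0$. Thus $\hg$ is not an extremal. By 1), $\gamma$ is not an $\infty$-elastica.
\end{proof}

\section{The Number of Arcs of $\Ki$ Minimisers}\label{sec:count}

In this section we prove Theorem \ref{thm:count}. We show that each non-geodesic arc between two zeros of $\varphi$ wastes a definite amount of length, whereas a short piece of a minimiser can waste only a little.

Let $\gamma$ be a non-geodesic minimiser with image in $U$, and let $(\varphi,\lambda)$ be a multiplier. All constants now depend only on $M$ and $U$. Fix $\iota>0$ smaller than the injectivity radius at every point of $U$, and $b=C(1+K)^2$ with $|B|\le b$. We write $\mathcal L$ for length.

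The first lemma uses an idea applied to planar curves in \cite{KNS}: a competitor with the same maximum curvature must also satisfy the necessary conditions.

\begin{lem}\label{lem:sub}
Let $I\subset[0,L]$ be a closed interval of length $\ell<\iota$ on which $\gamma$ is not a geodesic. Then no $W^{2,\infty}$ curve $\sigma$ of length $\ell$ with the same end-points and end tangents as $\gamma|_I$ has $\Ki[\sigma]<K$.
\end{lem}

\begin{proof}
Replacing $\gamma|_I$ by $\sigma$ would give another minimiser, whose curvature is $0$ or $K$ a.e.\ by Theorem \ref{thm:structure}. So $\sigma$ would be a geodesic, and a shortest curve because $\ell<\iota$. Then $\gamma|_I$ would be a shortest curve too.
\end{proof}

\begin{lem}\label{lem:exp}
Let $W$ be a $W^{2,\infty}$ vector field along $\gamma|_I$ that vanishes at the ends of $I$, with $|W|+|\nabla W|$ sufficiently small. Then $\sigma=\exp_\gamma W$ is a regular $W^{2,\infty}$ curve with curvature at most $C(|u+\nabla^2W|+|W|+K|W|^2)$ a.e., and
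\[
\mathcal L[\sigma]-|I|=\int_I\Bigl(-\ip{u}{W}+\tfrac12|\nabla W|^2-\tfrac12\ip{T}{\nabla W}^2+O(|\nabla W|^3+|W|^2)\Bigr)\ds .
\]
\end{lem}

\begin{proof}
Use normal co-ordinates centred at $\gamma(s)$. The function $\exp_x(w)-x-w$ vanishes for $x=0$, and vanishes with its first derivatives for $w=0$. So it equals $\sum x^iw^jw^kG_{ijk}(x,w)$ with smooth $G_{ijk}$. The co-ordinates $x$ of $\gamma$ and $w$ of $W$ satisfy $x=0$, $x'=T$, $x''=u$, $w'=\nabla W$ and $w''=\nabla^2W+O(|W|)$ at $s$. Hence
\[
\sigma'=T+\nabla W+O(|W|^2),\qquad\sigma''=u+\nabla^2W+O(|W|+K|W|^2)
\]
at $s$. At the point $\sigma(s)$, the metric is $\delta_{ij}+O(|W|^2)$ and the Christoffel symbols are $O(|W|)$. This gives the curvature bound, and also $|\sigma'|_g=|T+\nabla W|+O(|W|^2)$. Expand $|T+\nabla W|$ and use $\int_I\ip{T}{\nabla W}\ds=-\int_I\ip{u}{W}\ds$.
\end{proof}

When $\lambda<0$, a solution of \eqref{eq:y} with small initial data oscillates rapidly. For a minimiser this is impossible, because the oscillations could be traded for one shallow bump of the same length.

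\begin{lem}\label{lem:slope}
There is $\eta\in(0,\frac12)$ with the following property. Suppose that $\lambda=-1$ and $y(s_0)=0$, and that $s_0$ is an end-point of an interval $I\subset[0,L]$ of length $\ell>0$ with $(1+K)\ell\le\eta$. Then $|y'(s_0)|>\eta K\ell$.
\end{lem}

\begin{proof}
By symmetry, let $I=[s_0,s_0+\ell]$. Put $a=|y'(s_0)|$, which is positive by \eqref{eq:simple}, and suppose that $a\le\eta K\ell$. Then $a\le\eta^2$ and $b\ell^2\le C\eta^2$. We derive a contradiction for small $\eta$.

\emph{The size of $\varphi$.} The function $H=|y'|^2+2K|y|$ satisfies $H'=-2\ip{By}{y'}$, and $|y|\le\ell\max_I\sqrt H$ on $I$. So $H=(1+O(\eta^2))a^2$ on $I$. In particular,
\[
|y'|\le2a,\qquad|y|\le a^2/K\le\eta a\ell .
\]
Multiplying \eqref{eq:y} by $y$ and integrating gives $\int_I|y'|^2\ds=\int_IK|y|\ds+O(\eta a^2\ell)$. Hence $\int_IH\ds=3\int_I|y'|^2\ds+O(\eta a^2\ell)$. By \eqref{eq:dphi}, we conclude that
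\begin{equation}\label{eq:virial}
|\nabla\varphi|\le3a,\qquad|\ip{T}{\nabla\varphi}|\le\eta a,\qquad\int_I|\nabla\varphi|^2\ds=\bigl(\tfrac13+O(\eta)\bigr)a^2\ell .
\end{equation}
Equation \eqref{eq:EL1} shows that
\begin{equation}\label{eq:rest}
|u+\nabla^2\varphi|=\bigl|R(\varphi,T)T+2K|\varphi|'T+2K|\varphi|u\bigr|\le C\eta a/\ell .
\end{equation}

\emph{The competitors.} Let $\theta\in(0,\frac14)$ and $\eta\le\theta$. Define a $W^{2,\infty}$ vector field $Z$ along $\gamma|_I$ as follows. It vanishes outside the two intervals of length $\theta\ell$ at the ends of $I$. On each of these it is a cubic polynomial in a parallel frame, with $Z=-\varphi$ and $\nabla Z=-\nabla\varphi$ at the ends of $I$. Then $|\nabla Z|\le C_1a$ with an absolute constant $C_1$. We fix $\theta$ so small that $2C_1^2\theta\le\frac16$, which gives $\int_I|\nabla Z|^2\ds\le\frac16a^2\ell$.

Next, fix $\psi\in C_c^\infty(\frac14,\frac34)$ with $\int(\psi')^2=1$. Let $\nu$ be a parallel unit field along $\gamma|_I$ that is normal at $s_0$, so $|\ip{\nu}{T}|\le K\ell\le\eta$. Put $V=a\ell\,\psi((s-s_0)/\ell)\,\nu$, and for $t\in[0,1]$ let
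\[
W_t=\varphi+Z+tV,\qquad\sigma_t=\exp_\gamma W_t .
\]
Both $W_t$ and $\nabla W_t$ vanish at the ends of $I$, so $\sigma_t$ has the boundary data of $\gamma|_I$. We have $|W_t|\le Ca\ell$, $|\nabla W_t|\le Ca$ and, by \eqref{eq:rest}, $|u+\nabla^2W_t|\le Ca/\ell$. Lemma \ref{lem:exp} gives $\Ki[\sigma_t]\le Ca/\ell\le C\eta K<K$.

\emph{Their lengths.} By \eqref{eq:rest}, $\int_I\ip{u}{W_t}\ds=\int_I\ip{\nabla\varphi}{\nabla W_t}\ds+O(\eta a^2\ell)$. As $Z$ and $V$ have disjoint supports, Lemma \ref{lem:exp} and \eqref{eq:virial} yield
\[
2\bigl(\mathcal L[\sigma_t]-\ell\bigr)=\int_I\bigl(|\nabla Z|^2-\ip{T}{\nabla Z}^2\bigr)\ds+\bigl(t^2-\tfrac13+O(\eta)\bigr)a^2\ell .
\]
The integral lies between $0$ and $\frac16a^2\ell$. So the right-hand side is negative at $t=0$ and positive at $t=1$, and some $\sigma_t$ has length $\ell$. Since $\lambda<0$, the curve $\gamma|_I$ is not a geodesic, and this contradicts Lemma \ref{lem:sub}.
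\end{proof}

We call a non-geodesic arc \emph{inner} if $\varphi$ vanishes at both of its ends. The total number of arcs is at most twice the number of inner arcs plus five.

\begin{lem}\label{lem:inner}
There are $c_1,c_2>0$ such that, with $h=c_1\min\{L,(1+K)^{-1}\}$, every inner arc $[s_0,s_1]$ satisfies $s_1>s_0+h$ and
\[
d\bigl(\gamma(s_0),\gamma(s_0+h)\bigr)\le h-c_2K^2h^3 .
\]
\end{lem}

\begin{proof}
Take $c_1\le\eta^2/4$ so small that $bh^2\le\frac18$. We claim that
\begin{equation}\label{eq:mono}
r(t)\le3r(s)\qquad\text{for }s_0\le t\le s\le\min\{s_1,s_0+h\}.
\end{equation}
If $\lambda\ge0$, then $r''+br\ge0$ by \eqref{eq:r}. With $f(s)=\sin(\sqrt b(s-s_0))$, the function $r'f-rf'$ is then non-decreasing on this interval and tends to $0$ at $s_0$. So $r/f$ is non-decreasing, and hence so is $r$.

If $\lambda<0$, scale the multiplier so that $\lambda=-1$. Lemma \ref{lem:slope} with $\ell=\min\{L/2,\eta/(1+K)\}$ gives $a=|y'(s_0)|\ge4Kh$. On our interval, \eqref{eq:y} implies
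\[
|y'-y'(s_0)|\le Kh+bh^2\max|y'|\le\tfrac14a+\tfrac18\max|y'|,
\]
and hence $|y'-y'(s_0)|\le a/2$. So $\frac12a(s-s_0)\le r(s)\le\frac32a(s-s_0)$, and \eqref{eq:mono} holds in this case too.

As $r(s_1)=0$, it follows that $s_1>s_0+h$. Since $J(s_0)=0$, \eqref{eq:J} and \eqref{eq:mono} give $|e'|\le18bh\le3/h$ on $[s_0,s_0+h]$. Thus $|\nabla u|\le K|e'|+K^2\le4K/h$ there. Apply Lemma \ref{lem:exp} to
\[
W=\varepsilon h^2\sin\bigl(\pi(s-s_0)/h\bigr)\,u ,
\]
which satisfies $|W|+|\nabla W|\le C\varepsilon Kh$. The resulting curve has length at most $h-(2\varepsilon/\pi-C\varepsilon^2)K^2h^3$, and we fix a small $\varepsilon$.
\end{proof}

\begin{lem}\label{lem:excess}
There are $K_0\ge1$ and $\ell_0>0$ such that, if $K\ge K_0$, then every $[\alpha,\beta]\subset[0,L]$ with $\beta-\alpha\le\ell_0$ satisfies
\[
\beta-\alpha\le d\bigl(\gamma(\alpha),\gamma(\beta)\bigr)+C/K .
\]
\end{lem}

\begin{proof}
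Let $\ell=\beta-\alpha$, $p=\gamma(\alpha)$ and $q=\gamma(\beta)$. Use normal co-ordinates at $p$ on the ball of radius $3\ell_0<\iota$. If $\ell_0$ is small, Euclidean and Riemannian lengths in this ball differ at most by a factor of $2$. Moreover, a curve of Euclidean curvature $\kappa_e$ has Riemannian curvature at most $C_2(1+\kappa_e)$, where $C_2\ge1$. Put $K_0=4C_2$ and $\varrho=4C_2/K$. Then curves of Euclidean curvature at most $1/\varrho$ have Riemannian curvature at most $K/2$.

Any two directions at a point can be joined by a planar loop, based at that point, of Euclidean length at most $(4\pi+2)\varrho$. Indeed, take the two anticlockwise circles of radius $\varrho$ with these tangent directions, and pass from one to the other along a common tangent.

Suppose that $\ell>d(p,q)+100\varrho$. For $t\in[0,\ell]$, define a $C^{1,1}$ curve $\sigma_t$ as follows. Starting at $p$ in the direction of $T(\alpha)$, traverse a closed stadium made of two segments of length $t$ and two semicircles of radius $\varrho$. Use a loop to turn towards $q$, follow the straight segment to $q$, and use another loop to turn to the direction of $T(\beta)$. These curves stay in the co-ordinate ball and have curvature at most $K/2$.

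The segment from $p$ to $q$ has Riemannian length $d(p,q)$, so $\mathcal L[\sigma_0]\le d(p,q)+100\varrho<\ell$. On the other hand, $\mathcal L[\sigma_\ell]>\ell$. Hence some $\sigma_t$ has length $\ell$. As $d(p,q)<\ell<\iota$, the curve $\gamma|_{[\alpha,\beta]}$ is not a geodesic, and this contradicts Lemma \ref{lem:sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemma \ref{lem:inner}, there are at most $L/h$ inner arcs. This gives the required bound if $K\le K_0$ or $L(1+K)\le1$.

Otherwise $h=c_1/(1+K)$ and $c_2K^2h^3\ge c_3/K$ for some $c_3>0$. Divide $[0,L]$ into at most $1+L/\ell_0$ intervals of length at most $\ell_0$. Suppose that one of them, $[\alpha,\beta]$, contains $j$ inner arcs. Lemma \ref{lem:inner} and the triangle inequality give
\[
d\bigl(\gamma(\alpha),\gamma(\beta)\bigr)\le\beta-\alpha-jc_3/K .
\]
So $j\le C/c_3$ by Lemma \ref{lem:excess}. Each division point lies in the interior of at most one arc, and the upper bound follows.

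For the lower bound, consider unit speed curves in $\mathbb S^2\subset\R^3$ and let $\nu=\gamma\times T$. On an arc of constant signed curvature $\tan\beta$, where $|\beta|<\pi/2$, the frame $(\gamma,T,\nu)$ rotates with angular speed $1/\cos\beta$ about the fixed axis $\nu\cos\beta+\gamma\sin\beta$. In particular, $\nu$ moves by an angle of at most $2|\beta|$ between the ends of the arc.

Given $j\ge1$, let $\beta=\pi/(4j)$. Join $j$ semicircles of signed curvature alternately $\tan\beta$ and $-\tan\beta$, beginning with $\tan\beta$. The total length is $L=j\pi\cos\beta$. Each semicircle reverses $T$ and reflects the plane $T(0)^\perp$ in the corresponding axis. Measure angles in this plane from $\nu(0)$ towards $\gamma(0)$. If a semicircle of curvature $\pm\tan\beta$ starts with $\nu$ at the angle $\vartheta$ and $\gamma$ at $\vartheta\pm\pi/2$, then its axis is at $\vartheta+\beta$. So it ends with $\nu$ at $\vartheta+2\beta$ and $\gamma$ at $\vartheta+2\beta\mp\pi/2$. By induction, $\nu(L)$ makes the angle $2j\beta=\pi/2$ with $\nu(0)$.

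Now take the length and boundary data of this curve. A minimiser has $K\le\tan\beta$, and it is not a geodesic because $\nu(L)\ne\nu(0)$. Each of its arcs has constant signed curvature and moves $\nu$ by at most $2\beta$. It therefore has at least $j>L/\pi$ arcs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} G. Aronsson, Minimization problems for the functional $\sup_xF(x,f(x),f'(x))$, \emph{Ark. Mat.} 6 (1965), 33--53.

\bibitem{Mo} R. Moser, Structure and classification results for the $\infty$-elastica problem, \emph{Amer. J. Math.} 144 (2022); arXiv:1908.01569.

\bibitem{KM} N. Katzourakis and R. Moser, Variational problems in $L^\infty$ involving semilinear second order differential operators, \emph{ESAIM Control Optim. Calc. Var.} 29 (2023), Paper No. 76.

\bibitem{GM} E. Gallagher and R. Moser, The $\infty$-elastica problem on a Riemannian manifold, \emph{J. Geom. Anal.} 33 (2023); arXiv:2202.07407.

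\bibitem{Na} J. Nash, The imbedding problem for Riemannian manifolds, \emph{Ann. of Math.} 63 (1956), 20--63.

\bibitem{KNS} C. Y. Kaya, L. Noakes and P. Schrader, Curves of minimax curvature, arXiv:2404.12574.

\bibitem{Du} L. E. Dubins, On curves of minimal length with a constraint on average curvature, and with prescribed initial and terminal positions and tangents, \emph{Amer. J. Math.} 79 (1957), 497--516.

\bibitem{Su} H. J. Sussmann, Shortest 3-dimensional paths with a prescribed curvature bound, \emph{Proc. 34th IEEE Conference on Decision and Control} (1995), 3306--3312.

\bibitem{Bae} J. Bae, J. H. Bai, B.-Y. Lee, J.-Y. Lee and C.-H. Lee, On the reachability of 3-dimensional paths with a prescribed curvature bound, arXiv:2403.18707.

\bibitem{Mi} D. Mittenhuber, Dubins' problem is intrinsically three-dimensional, \emph{ESAIM Control Optim. Calc. Var.} 3 (1998), 1--22.

\bibitem{MP} F. Monroy-P\'erez, Non-Euclidean Dubins' problem, \emph{J. Dynam. Control Systems} 4 (1998), 249--272.

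\bibitem{CS} Y. Chitour and M. Sigalotti, Dubins' problem on surfaces. I. Nonnegative curvature, \emph{J. Geom. Anal.} 15 (2005), 565--587.

\bibitem{Po} L. S. Pontryagin, V. G. Boltyanskii, R. V. Gamkrelidze and E. F. Mishchenko, \emph{The Mathematical Theory of Optimal Processes}, Interscience, New York, 1962.

\bibitem{Bi} R. L. Bishop, There is more than one way to frame a curve, \emph{Amer. Math. Monthly} 82 (1975), 246--251.

\end{thebibliography}

\end{document}
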